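# A short proof of asymptotic normality for conditional rank M-estimators in transformation models

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dabrowska introduced a class of conditional rank M-estimators for transformation models with right-censored data. She proved that they are asymptotically normal jointly with a recursive estimate of the transformation. We give a short proof of the full theorem under weaker conditions. All limits are taken at the true parameter value, and neither empirical process nor U-process theory is used.

## 1. Introduction

A transformation model relates a failure time $T$ to a covariate $Z$ through the conditional cumulative hazard

$$H(t|z)=A(\Gamma(t),\theta|z).\tag{1.1}$$

The core model $A(x,\theta|z)$ is known and has hazard rate $\alpha(x,\theta,z)$. The increasing function $\Gamma$ and the vector $\theta$ are unknown. Familiar instances are

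(i) the proportional hazards model;
(ii) the proportional odds model and other frailty models;
(iii) scale regression models with increasing or non-monotone hazards.

Under censoring, one may maximize a nonparametric likelihood over both parameters, as in Murphy et al. [12] and Kosorok et al. [11]. A computationally lighter method estimates $\Gamma$ for each $\theta$ by a forward recursion and inserts the result in a score equation. It was developed by Bagdonavičius and Nikulin [3], Yang and Prentice [14], Chen et al. [6] and Zucker [15]. These authors study particular scores with martingale methods, in the tradition of Andersen and Gill [2]. Zucker et al. [16] give a detailed proof of this type for shared frailty models. They first obtain consistency uniformly in time and in the parameter, by compactness and a functional law of large numbers, and then expand the recursion.

Dabrowska [7] treated a whole class of scores, indexed by a weight function that may be estimated from the entire sample and need not be predictable. Her main theorem, Proposition 2.2 of [7], gives existence, local uniqueness and the joint limit law of the estimates, including their one-step versions. Its proof begins with a limit theory for the recursion that is uniform in $\theta$. This rests on entropy bounds and on laws of the iterated logarithm for U-processes of degree up to three. Related efficient scores are studied in [8].

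We prove that theorem from three observations.

1. The recursion and the unweighted score have Lipschitz derivatives in $\theta$, with a *nonrandom* constant. Only their values and derivatives at the true $\theta_0$ therefore require probability.
2. Together they form a single counting process integral, whose integrand has constant risk-set average. This identity gives a linear equation for the value at $\theta_0$. Its derivative gives a linear equation for the derivative at $\theta_0$. Both are integrated against the true transformation, so the law of large numbers is needed only at fixed times.
3. The estimated weight can be inserted last, by summation by parts.

Martingale linearization of the recursion is due to the authors cited above, and differentiating an identity for a mean is Bartlett's classical device. Lemma 5.3 is a Helly-type lemma akin to Lemma A.3 of Bilias et al. [5], which is used for the same purpose in [7]. The final contraction argument follows [4] and [7]. Our contribution is the reduction in 1 and 2, which removes the uniform limit theory.

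Section 2 states the results, Section 3 gives examples and Section 4 discusses scope. Sections 5–8 contain the proofs.

## 2. Main results

### 2.1. The model

The data are iid copies of $(X,\delta,Z)$. Write $N(t)=1(X\le t,\delta=1)$, $Y(t)=1(X\ge t)$ and $\nu(t)=EN(t)$. The sample averages of $N$ and $Y$ are $N_\cdot$ and $Y_\cdot$. Fix $\tau<\infty$ with $y=EY(\tau)>0$.

Put $p=(x,\theta)$ and $\ell=\log\alpha$. Primes, dots and $\nabla$ denote derivatives in $x$, $\theta$ and $p$.

**Condition 2.1.** The set $\Theta\subset\mathbb R^d$ is open, and the following hold outside a null set of covariate values.

(i) $0<m_1\le\alpha(x,\theta,z)\le m_2<\infty$ for $x\ge0$ and $\theta\in\Theta$.

(ii) There is a closed ball $\Theta_0\subset\Theta$ centered at $\theta_0$ such that, on each set $[0,R]\times\Theta_0$, the derivatives $\nabla\ell$ and $\nabla^2\ell$ exist and are bounded and Lipschitz, uniformly in $z$.

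**Condition 2.2.** We have $X=T\wedge\tilde T$ and $\delta=1(T\le\tilde T)$, where $T$ and $\tilde T$ are independent given $Z$. Model (1.1) holds with parameters $(\Gamma_0,\theta_0)$, where $\Gamma_0$ is continuous and nondecreasing on $[0,\tau]$ and $\Gamma_0(0)=0$.

These assumptions follow from Conditions 2.0–2.2 of [7]. The envelopes of the derivatives assumed there are bounded on compact sets. The choice of $\tau$ there gives $y>0$, which forces $\Gamma_0(\tau)<\infty$.

### 2.2. Some auxiliary notation

For functions on $[0,\tau]$, let $\|f\|_\infty$ be the supremum norm and let $\|f\|_v$ be $\|f\|_\infty$ plus the total variation. Integrals run over $(0,t]$, or over $(0,\tau]$ if no limits are shown. The symbol $\Rightarrow$ denotes weak convergence for the supremum norm. Outer probability is used where necessary.

For a function $h(p,t,z)$, set

$$S[h](p,t)=\frac1n\sum_{i=1}^nY_i(t)\alpha(p,Z_i)h(p,t,Z_i),\qquad s[h](p,t)=E\,Y(t)\alpha(p,Z)h(p,t,Z).$$

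Write $S=S[1]$ and $s=s[1]$. The ratios $e_n[h]=S[h]/S$ and $e[h]=s[h]/s$ are means under probability distributions of the covariate. The corresponding variance and covariance operators are $\operatorname{var}_n$, and $\operatorname{var}$, $\operatorname{cov}$.

Population quantities written without the argument $p$ are evaluated on the true path $p_0(t)=(\Gamma_0(t),\theta_0)$. Condition 2.2 gives $d\nu=s\,d\Gamma_0$, so $\nu$ is continuous. Finally, let $g=\nabla\ell=(\ell',\dot\ell^T)^T$ and

$$\mathcal P(u,t)=\exp\Big(-\int_u^te[\ell']\,d\Gamma_0\Big),\qquad K(t,t')=\int_0^{t\wedge t'}\mathcal P(u,t)\mathcal P(u,t')\frac{\Gamma_0(du)}{s(u)}.$$

### 2.3. Estimation of the transformation

Following [3] and [7], define $\Gamma_\theta$ and its estimate by

$$\Gamma_\theta(t)=\int_0^t\frac{\nu(du)}{s(\Gamma_\theta(u-),\theta,u)},\qquad \Gamma_{n\theta}(t)=\int_0^t\frac{N_\cdot(du)}{S(\Gamma_{n\theta}(u-),\theta,u)}.\tag{2.1}$$

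With $p_{n\theta}(u)=(\Gamma_{n\theta}(u),\theta)$, the unweighted score process is

$$V_{n\theta}(t)=\frac1n\sum_{i=1}^n\int_0^t\{g(p_{n\theta}(u),Z_i)-e_n[g](p_{n\theta}(u),u)\}\,N_i(du).$$

We write $\partial$ for the Jacobian in $\theta$, so that $\partial\Gamma_\theta=\dot\Gamma_\theta^T$. Put $Q_{n\theta}=\partial p_{n\theta}=(\dot\Gamma_{n\theta},I_d)^T$ and $Q=(\dot\Gamma_{\theta_0},I_d)^T$. The event $\Omega_n=\{Y_\cdot(\tau)\ge y/2\}$ has probability tending to one.

**Proposition 2.1.** *Assume Conditions 2.1 and 2.2.*

(i) *Equations (2.1) have unique solutions for $\theta\in\Theta_0$, and $\Gamma_{\theta_0}=\Gamma_0$. On $\Omega_n$, each of $H_\theta=\Gamma_\theta,\ \Gamma_{n\theta},\ V_{n\theta}$ is differentiable in $\theta\in\Theta_0$, and*

$$\|\partial H_\theta\|_v\le L,\qquad\|\partial H_{\theta'}-\partial H_\theta\|_v\le L|\theta'-\theta|,$$

*for a nonrandom constant $L$ that does not depend on $n$.*

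(ii) *Let $W_n=\sqrt n(\Gamma_{n\theta_0}-\Gamma_0)$. Then $(W_n,\sqrt nV_{n\theta_0})\Rightarrow(W_0,V_0)$, where*

$$V_0(t)=G(t)-\int_0^t\operatorname{cov}[g,\ell']\,W_0\,d\nu.$$

*Here $W_0$ and $G$ are independent, continuous, centered Gaussian processes with covariances $K(t,t')$ and $\int_0^{t\wedge t'}\operatorname{var}[g]\,d\nu$.*

(iii) *In probability, uniformly in $t\le\tau$,*

$$\dot\Gamma_{n\theta_0}(t)\to\dot\Gamma_{\theta_0}(t),\qquad\partial V_{n\theta_0}(t)\to-\int_0^t\operatorname{var}[g]\,Q\,d\nu.$$

### 2.4. Estimation of the Euclidean component

For a weight $\chi:[0,\tau]\to\mathbb R^d$, let $\Phi_\chi$ be the $d\times(d+1)$ matrix $(-\chi,I_d)$, and put

$$U_{n\chi}(\theta)=\int\Phi_\chi\,dV_{n\theta}.$$

Given estimates $\varphi_{n\theta}$ of a nonrandom weight $\varphi$, write $U_n(\theta)$ for this score with $\chi=\varphi_{n\theta}$. It is exactly the score (2.6) of [7], where $\varphi$ is denoted by $\varphi_{\theta_0}$.

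Let $\Phi=\Phi_\varphi$ and $\rho=\operatorname{cov}[\dot\ell-\varphi\ell',\ell']$, and define

$$\begin{aligned}
\Sigma_0&=\int\operatorname{var}[\dot\ell-\varphi\ell']\,d\nu,\\
\Sigma_1&=\Sigma_0+\int\rho\,(\dot\Gamma_{\theta_0}+\varphi)^Td\nu=\int\Phi\operatorname{var}[g]\,Q\,d\nu,\\
\Sigma_2&=\Sigma_0+\iint K(t,u)\rho(t)\rho(u)^T\nu(dt)\nu(du).
\end{aligned}$$

The two forms of $\Sigma_1$ agree because $\Phi g=\dot\ell-\varphi\ell'$ and $Q^Tg=\Phi g+(\dot\Gamma_{\theta_0}+\varphi)\ell'$.

Let $B_n=\{\theta:|\theta-\theta_0|\le\varepsilon_n\}$, where $\varepsilon_n\downarrow0$ and $\sqrt n\,\varepsilon_n\to\infty$.

**Condition 2.3.** The weight $\varphi$ is continuous and of bounded variation, and $\Sigma_1$ is nonsingular. Moreover, $\|\varphi_{n\theta_0}-\varphi\|_\infty=o_P(1)$ and $\|\varphi_{n\theta_0}\|_v=O_P(1)$.

The dependence of the weights on $\theta$ is controlled by one of two assumptions, which correspond to (v.1) and (v.2) in [7]:

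(a) $\|\varphi_{n\theta'}-\varphi_{n\theta}\|_v\le L_n|\theta'-\theta|$ for $\theta,\theta'\in B_n$, with $L_n=O_P(1)$;

(b) $\sup_{B_n}\|\varphi_{n\theta}\|_v=O_P(1)$ and $\sup_{B_n}\|\varphi_{n\theta}-\varphi\|_\infty=o_P(1)$.

Under Condition 2.3, (a) implies (b). For an estimate $\hat\theta$, put

$$\hat W_0=\sqrt n\,[\Gamma_{n\hat\theta}-\Gamma_0-(\hat\theta-\theta_0)^T\dot\Gamma_{\hat\theta}].$$

**Proposition 2.2** (Dabrowska [7]). *Assume Conditions 2.1–2.3.*

(i) *If $\hat\theta$ is $\sqrt n$-consistent, then $\hat W_0\Rightarrow W_0$.*

(ii) *Under* (a), *with probability tending to one, $U_n$ has exactly one zero $\hat\theta$ in $B_n$. Under* (b), *there is a sequence $\hat\theta$, lying in $B_n$ with probability tending to one, such that $U_n(\hat\theta)=o_P(n^{-1/2})$.*

(iii) *For any $\hat\theta$ as in* (ii), *$(\sqrt n(\hat\theta-\theta_0),\hat W_0)\Rightarrow(\zeta,W_0)$. The limit is centered Gaussian, with*

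$$\operatorname{cov}\zeta=\Sigma_1^{-1}\Sigma_2(\Sigma_1^{-1})^T,\qquad\operatorname{cov}(\zeta,W_0(t))=-\Sigma_1^{-1}\int K(t,u)\rho(u)\,\nu(du).$$

(iv) *Let $\tilde\theta$ be $\sqrt n$-consistent, and let $\hat\varphi$ satisfy $\|\hat\varphi-\varphi\|_\infty=o_P(1)$ and $\|\hat\varphi\|_v=O_P(1)$. Define the plug-in matrix*

$$\hat\Sigma_1=\int\Phi_{\hat\varphi}(u)\operatorname{var}_n[g](p_{n\tilde\theta}(u),u)\,Q_{n\tilde\theta}(u)\,N_\cdot(du).$$

*Then the conclusion of* (iii) *holds for $\hat\theta=\tilde\theta+\hat\Sigma_1^{-1}U_{n\hat\varphi}(\tilde\theta)$.*

## 3. Examples

**Example 3.1.** The weight $\varphi_{n\theta}=-\dot\Gamma_{n\theta}$ corresponds to the modified partial likelihood of [3]. Its limit is $\varphi=-\dot\Gamma_{\theta_0}$, so $\Sigma_1=\Sigma_0$. If this matrix is nonsingular, Condition 2.3 and (a) follow directly from Proposition 2.1(i) and (iii).

**Example 3.2.** Suppose that $\varphi$ solves the Fredholm equation of [7], which reads $(\varphi+\dot\Gamma_{\theta_0})(t)=\int K(t,u)\rho(u)\,\nu(du)$. Substitution gives $\Sigma_1=\Sigma_2$, and hence $\operatorname{cov}\zeta=\Sigma_2^{-1}$.

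## 4. Discussion

Proposition 2.2 contains all four parts of the theorem in [7], and several assumptions made there have been dropped. We do not need identifiability of the core model, positive definiteness of $\Sigma_0$, or integrability of the envelopes at infinity. The censoring distribution may have infinitely many atoms. The covariate is restricted only through Condition 2.1.

Two other results of [7] play no part in our proof and are not reproved here. One is the limit theory for $\Gamma_{n\theta}$ at all values of $\theta$ and under arbitrary sampling distributions. Avoiding it is the main source of the simplification. The other is the explicit solution of the Fredholm equation, which concerns the choice of $\varphi$.

## 5. Some auxiliary results

From now on, $L$ is a nonrandom constant that may change from line to line. We work on $\Omega_n$, and remainders are uniform in $t\le\tau$. Put $R=2/(m_1y)$ and $D=[0,R]\times\Theta_0$.

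The integrands of $\Gamma_{n\theta}$ and $V_{n\theta}$ form the $(d+2)$-vector

$$F_n(p,t,z)=\begin{pmatrix}1/S(p,t)\\ g(p,z)-e_n[g](p,t)\end{pmatrix}.$$

Whenever $Y_\cdot(t)\ge y/2$, we have $1/S\le R$. Condition 2.1 then shows that $F_n$ and $\nabla F_n$ are bounded by $L$ and $L$-Lipschitz on $D$, uniformly in $t$ and $z$. Likewise $1/s\le R$, and $1/s$ and its gradient are bounded and Lipschitz on $D$.

**Lemma 5.1.** *Let $\iota=(1,0,\dots,0)^T$. At every $p$,*

$$S[F_n]=\iota,\qquad S[F_nF_n^T]=\begin{pmatrix}1/S&0\\0&S\operatorname{var}_n[g]\end{pmatrix},$$

$$-S[\nabla F_n]=S[F_ng^T]=\begin{pmatrix}e_n[g]^T\\S\operatorname{var}_n[g]\end{pmatrix}=:J_n.$$

*Proof.* The formulas for $S[F_n]$, $S[F_nF_n^T]$ and $S[F_ng^T]$ follow from $S[g-e_n[g]]=0$. Differentiating $S[F_n]=\iota$ in $p$, with $\nabla\alpha=\alpha g$, gives $S[\nabla F_n]+S[F_ng^T]=0$. ∎

Let $J(u)$ be the matrix obtained from $J_n$ by substituting $e$, $s$ and $\operatorname{var}$, evaluated at $p_0(u)$.

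**Lemma 5.2.** *Let $p_n(u)$ be random paths in $D$ with $\|p_n-p_0\|_\infty=o_P(1)$. Evaluated at $(p_n(u),u)$, the functions $S$, $1/S$, $\operatorname{var}_n[g]$, $J_n$ and $S[F_nF_n^T]$ converge in probability, in $L_1(\Gamma_0)$, to their population versions at $p_0(u)$.*

*Proof.* Each is a smooth function of the averages $S$, $S[g]$ and $S[gg^T]$, which are Lipschitz in $p$, and $S\ge1/R$. We may thus replace $p_n$ by $p_0$. At each fixed $u$, the weak law of large numbers gives convergence in probability. All terms are bounded on $\Omega_n$. By Fubini's theorem and bounded convergence, the expectation of $1_{\Omega_n}$ times the $L_1(\Gamma_0)$ distance tends to zero. ∎

We use standard martingale facts from [1, Chapters II and III] and [9]. Take the filtration generated by all covariates and by the failures and censorings observed up to time $t$. The processes

$$M_i(t)=N_i(t)-\int_0^tY_i\,\alpha(p_0,Z_i)\,d\Gamma_0$$

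are orthogonal square integrable martingales, and $\langle M_i\rangle$ is the integral on the right. Since $\nu$ is continuous, failure times are almost surely untied.

Suppose that the processes $h_n(u,Z_i)$ are predictable and bounded by $L$, and write

$$S_0[h_n](u)=\frac1n\sum_iY_i(u)\alpha(p_0(u),Z_i)h_n(u,Z_i).$$

Then

$$\frac1n\sum_i\int_0^th_n(u,Z_i)\,N_i(du)=\int_0^tS_0[h_n]\,d\Gamma_0+n^{-1/2}G_n(t),\tag{5.1}$$

where $G_n=n^{-1/2}\sum_i\int_0^\cdot h_n\,dM_i$. For vector-valued $h_n$, this martingale has $\langle G_n\rangle=\int_0^\cdot S_0[h_nh_n^T]\,d\Gamma_0$, and its jumps are at most $Ln^{-1/2}$. Doob's inequality gives $\|G_n\|_\infty=O_P(1)$.

Rebolledo's theorem ([13]; [1, Theorem II.5.1]) applies to such martingales in the following form. If $\langle G_n\rangle(t)\to\Lambda(t)$ in probability for each $t$, with $\Lambda$ continuous and nonrandom, then $G_n$ converges weakly to a continuous centered Gaussian martingale with covariance $\Lambda(t\wedge t')$.

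The bounds on our integrands will hold at each time $u$ with $Y_\cdot(u)\ge y/2$. When applying (5.1), we tacitly multiply by the indicator of this event. It is predictable, and it is identically one on $\Omega_n$.

The last lemma deals with the weights. If $f$ is a right-continuous step function with finitely many jumps and $f(0)=0$, summation by parts gives, for any $\chi$,

$$\Big|\int\chi\,df\Big|\le\|\chi\|_v\|f\|_\infty.\tag{5.2}$$

**Lemma 5.3.** *Let $f_n$ be random step functions of this kind, with $f_n\Rightarrow f$ and $f$ continuous. Suppose that $\sup_\theta\|\chi_{n\theta}\|_v=O_P(1)$ and $\sup_\theta\|\chi_{n\theta}\|_\infty=o_P(1)$. Then $\sup_\theta|\int\chi_{n\theta}\,df_n|=o_P(1)$.*

*Proof.* Put $f_n^k(t)=f_n(\tau\lfloor kt/\tau\rfloor/k)$, and define $f^k$ in the same way. The function $f_n^k$ has at most $k$ jumps, so (5.2) yields

$$\Big|\int\chi_{n\theta}\,df_n\Big|\le\|\chi_{n\theta}\|_v\|f_n-f_n^k\|_\infty+2k\|\chi_{n\theta}\|_\infty\|f_n\|_\infty.$$

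For fixed $k$, the second term is $o_P(1)$ uniformly in $\theta$, and $\|f_n-f_n^k\|_\infty$ converges in law to $\|f-f^k\|_\infty$. The latter tends to zero almost surely as $k\to\infty$. ∎

## 6. Proof of Proposition 2.1

### 6.1. Part (i)

Both equations (2.1) have the form

$$\gamma_\theta(t)=\int_0^tk(\gamma_\theta(u-),\theta,u)\,\lambda(du),$$

with $(k,\lambda)=(1/s,\nu)$ or $(1/S,N_\cdot)$. Since $0<k\le R$ and $\lambda(\tau)\le1$, all solutions and all Picard iterates from zero take values in $[0,R]$. There $k$ is Lipschitz, so Section 8 gives a unique solution. The identity $d\nu=s\,d\Gamma_0$ then shows that $\Gamma_{\theta_0}=\Gamma_0$.

Let $h=\theta'-\theta$. Subtracting the equations at $\theta$ and $\theta'$ and applying Gronwall's inequality (8.1), we get $\|\gamma_{\theta'}-\gamma_\theta\|_\infty\le L|h|$. Define $\dot\gamma_\theta$ as the solution of the linear equation

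$$\dot\gamma_\theta(t)=\int_0^t\{\dot k+k'\dot\gamma_\theta(u-)\}\,\lambda(du),\tag{6.1}$$

with $\dot k$ and $k'$ evaluated at $(\gamma_\theta(u-),\theta,u)$. By (8.1), $\|\dot\gamma_\theta\|_\infty\le L$.

By Taylor's formula for $k$, the remainder $r=\gamma_{\theta'}-\gamma_\theta-h^T\dot\gamma_\theta$ satisfies

$$|r(t)|\le L|h|^2+L\int_0^t|r(u-)|\,\lambda(du).$$

Hence $\|r\|_\infty\le L|h|^2$, and $\dot\gamma_\theta$ is indeed the derivative. Subtracting (6.1) at $\theta$ and $\theta'$ gives, in the same way, $\|\dot\gamma_{\theta'}-\dot\gamma_\theta\|_\infty\le L|h|$.

The integrand in (6.1) is therefore bounded and Lipschitz in $\theta$. By the chain rule, so is the integrand of $\partial V_{n\theta}$, which consists of the last $d+1$ rows of $\nabla F_n(p_{n\theta}(u),u,Z_i)Q_{n\theta}(u)$. Integration against a measure of mass at most one turns these bounds into the stated bounds in variation norm. ∎

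The same argument works on any interval $[0,u]$ with $Y_\cdot(u)\ge y/2$, as required for the convention in Section 5.

### 6.2. Part (ii)

Put $p_n(u)=p_{n\theta_0}(u-)$ and $Q_n(u)=Q_{n\theta_0}(u-)$. Both are predictable. Stack $\Gamma_{n\theta}$ and $V_{n\theta}$ into one vector $\Xi_{n\theta}$. There are no ties, so the jumps of $\Gamma_{n\theta_0}$ and $\dot\Gamma_{n\theta_0}$ are at most $L/n$. We can therefore pass to left limits in the integrands:

$$\Xi_{n\theta_0}(t)=\frac1n\sum_i\int_0^tF_n(p_n(u),u,Z_i)\,N_i(du)+O(n^{-1}),\tag{6.2}$$

$$\partial\Xi_{n\theta_0}(t)=\frac1n\sum_i\int_0^t\nabla F_n(p_n(u),u,Z_i)\,Q_n(u)\,N_i(du)+O(n^{-1}).\tag{6.3}$$

Apply (5.1) to (6.2), with $h_n(u,z)=F_n(p_n(u),u,z)$. The identity $S[F_n]=\iota$ at $p_n(u)$ gives

$$S_0[h_n]-\iota=\frac1n\sum_iY_ih_n(u,Z_i)\{\alpha(p_0,Z_i)-\alpha(p_n,Z_i)\}=-n^{-1/2}a_n(u)W_n(u-),$$

where

$$a_n(u)=\frac1n\sum_iY_ih_n(u,Z_i)\int_0^1\alpha'(p_0+w(p_n-p_0),Z_i)\,dw.$$

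The function $a_n$ is bounded by $L$. Since $\alpha'=\alpha\ell'$, it differs from the first column of $J_n(p_n(u),u)$ by at most $L|p_n(u)-p_0(u)|$. As $\Gamma_0$ is continuous, we obtain

$$\sqrt n\,(\Xi_{n\theta_0}-\iota\Gamma_0)(t)=G_n(t)-\int_0^ta_nW_n\,d\Gamma_0+O(n^{-1/2}).\tag{6.4}$$

The first coordinate on the left is $W_n$. Since $\|G_n\|_\infty=O_P(1)$, Gronwall's inequality gives $\|W_n\|_\infty=O_P(1)$. In particular, $\|p_n-p_0\|_\infty=o_P(1)$, so Lemma 5.2 applies. It has two consequences.

First, $S_0[h_nh_n^T]=S[F_nF_n^T](p_n(u),u)+o_P(1)$, and therefore

$$\langle G_n\rangle(t)\to_P\operatorname{diag}\Big(\int_0^t\frac{d\Gamma_0}s,\ \int_0^t\operatorname{var}[g]\,d\nu\Big).$$

Split $G_n$ into its first coordinate $G_n^1$ and the rest, $G_n^2$. Rebolledo's theorem gives $(G_n^1,G_n^2)\Rightarrow(G^1,G)$, with $G^1$ and $G$ independent.

Second, $a_n$ may be replaced in (6.4) by the first column of $J$. Thus

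$$W_n(t)=G_n^1(t)-\int_0^te[\ell']W_n\,d\Gamma_0+o_P(1),$$

$$\sqrt nV_{n\theta_0}(t)=G_n^2(t)-\int_0^t\operatorname{cov}[g,\ell']W_n\,d\nu+o_P(1).$$

The first equation gives $W_n=\mathcal LG_n^1+o_P(1)$, where $\mathcal L$ is the bounded linear operator (8.2). The continuous mapping theorem now yields the joint limit in (ii), with $W_0=\mathcal LG^1$. Integration by parts shows that $W_0(t)=\int_0^t\mathcal P(u,t)\,G^1(du)$, which has covariance $K$. ∎

### 6.3. Part (iii)

Apply (5.1) to (6.3). The martingale term is $O_P(n^{-1/2})$. In the other term, replace $\alpha(p_0,Z_i)$ by $\alpha(p_n,Z_i)$, at a cost of $o_P(1)$. The identity $S[\nabla F_n]=-J_n$, Lemma 5.2 and the boundedness of $Q_n$ give

$$\partial\Xi_{n\theta_0}(t)=-\int_0^tJQ_n\,d\Gamma_0+o_P(1).\tag{6.5}$$

The first row reads

$$\dot\Gamma_{n\theta_0}(t)=-\int_0^t\{e[\dot\ell]+e[\ell']\dot\Gamma_{n\theta_0}\}\,d\Gamma_0+o_P(1).$$

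By (6.1) and $d\nu=s\,d\Gamma_0$, the function $\dot\Gamma_{\theta_0}$ satisfies the same equation without remainder. Gronwall's inequality gives $\|\dot\Gamma_{n\theta_0}-\dot\Gamma_{\theta_0}\|_\infty=o_P(1)$. Hence $Q_n$ may be replaced by $Q$ in (6.5), and the remaining rows give the limit of $\partial V_{n\theta_0}$. ∎

## 7. Proof of Proposition 2.2

Integrating the derivative along a segment in Proposition 2.1(i), we obtain, for each of the three families $H_\theta$,

$$\|H_{\theta'}-H_\theta-\partial H_{\theta_0}(\theta'-\theta)\|_v\le L|\theta'-\theta|\max(|\theta-\theta_0|,|\theta'-\theta_0|).\tag{7.1}$$

### 7.1. Part (i)

By (7.1),

$$\hat W_0=W_n+\sqrt n(\hat\theta-\theta_0)^T(\dot\Gamma_{n\theta_0}-\dot\Gamma_{\hat\theta})+O(\sqrt n|\hat\theta-\theta_0|^2).$$

Both $\dot\Gamma_{n\theta_0}$ and $\dot\Gamma_{\hat\theta}$ converge uniformly in probability to $\dot\Gamma_{\theta_0}$, by Proposition 2.1(iii) and (i). Thus every $\sqrt n$-consistent $\hat\theta$ satisfies

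$$\hat W_0=W_n+o_P(1),\tag{7.2}$$

and the claim follows from Proposition 2.1(ii). ∎

### 7.2. Parts (ii) and (iii)

For functions with $f(0)=0$, the functional $f\mapsto\int\Phi\,df=\Phi(\tau)f(\tau)-\int(d\Phi)f$ is continuous in the supremum norm. Put $\xi_n=\sqrt n\int\Phi\,dV_{n\theta_0}$. Proposition 2.1(ii) and (iii) then give

$$(\xi_n,W_n)\Rightarrow(\xi,W_0),\qquad\int\Phi\,d(\partial V_{n\theta_0})\to_P-\Sigma_1,\tag{7.3}$$

where $\xi=\int\Phi\,dG-\int\rho W_0\,d\nu$. The two terms of $\xi$ are independent, so

$$\operatorname{cov}\xi=\Sigma_2,\qquad\operatorname{cov}(\xi,W_0(t))=-\int K(t,u)\rho(u)\,\nu(du).\tag{7.4}$$

Assume (b), and let $\chi$ range over the weights $\varphi_{n\vartheta}$, $\vartheta\in B_n$. Uniformly in $\chi$ and in $\theta,\theta'\in B_n$,

$$\int\Phi_\chi\,d(V_{n\theta'}-V_{n\theta})=-\Sigma_1(\theta'-\theta)+o_P(1)|\theta'-\theta|.\tag{7.5}$$

To see this, first replace $V_{n\theta'}-V_{n\theta}$ by $\partial V_{n\theta_0}(\theta'-\theta)$. By (7.1), the error is at most $L\varepsilon_n\|\Phi_\chi\|_\infty|\theta'-\theta|$. Next replace $\chi$ by $\varphi$, with error at most $L\|\chi-\varphi\|_\infty|\theta'-\theta|$. Then apply (7.3).

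Lemma 5.3, with $f_n=\sqrt nV_{n\theta_0}$, shows that $\sqrt n\int\Phi_\chi\,dV_{n\theta_0}=\xi_n+o_P(1)$ uniformly in $\chi$. Together with (7.5), this gives, uniformly on $B_n$,

$$U_n(\theta)=n^{-1/2}\xi_n-\Sigma_1(\theta-\theta_0)+o_P(n^{-1/2}+|\theta-\theta_0|).\tag{7.6}$$

*Existence under* (b). The point $\theta_0+n^{-1/2}\Sigma_1^{-1}\xi_n$ lies in $B_n$ with probability tending to one. By (7.6), the score there is $o_P(n^{-1/2})$.

*Existence and uniqueness under* (a). We have $\sup_{B_n}\|V_{n\theta}\|_\infty\le\|V_{n\theta_0}\|_\infty+L\varepsilon_n=o_P(1)$. So (5.2) and (a) yield

$$\Big|\int(\Phi_{\varphi_{n\theta'}}-\Phi_{\varphi_{n\theta}})\,dV_{n\theta'}\Big|\le L_n|\theta'-\theta|\,\|V_{n\theta'}\|_\infty=o_P(1)|\theta'-\theta|.$$

Combining this with (7.5), we get

$$U_n(\theta')-U_n(\theta)=-\Sigma_1(\theta'-\theta)+o_P(1)|\theta'-\theta|$$

uniformly on $B_n$. The map $\theta\mapsto\theta+\Sigma_1^{-1}U_n(\theta)$ thus has Lipschitz constant $o_P(1)$ on $B_n$. It moves $\theta_0$ by $O_P(n^{-1/2})=o_P(\varepsilon_n)$. With probability tending to one, it is a contraction of $B_n$ into itself, and its unique fixed point is the unique zero of $U_n$ in $B_n$.

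*Limit law.* Let $\hat\theta\in B_n$ satisfy $U_n(\hat\theta)=o_P(n^{-1/2})$. Since $\Sigma_1$ is nonsingular, (7.6) gives first $|\hat\theta-\theta_0|=O_P(n^{-1/2})$, and then

$$\sqrt n(\hat\theta-\theta_0)=\Sigma_1^{-1}\xi_n+o_P(1).\tag{7.7}$$

Part (iii) follows from (7.2)–(7.4), with $\zeta=\Sigma_1^{-1}\xi$. ∎

### 7.3. Part (iv)

In $\hat\Sigma_1$, replace $\hat\varphi$ by $\varphi$, $\tilde\theta$ by $\theta_0$, and the values of $p_{n\theta_0}$ and $Q_{n\theta_0}$ by their left limits. By Proposition 2.1(i) and the bound $L/n$ on the jumps, the total error is $o_P(1)$.

The resulting integrand $\Phi(u)\operatorname{var}_n[g](p_n(u),u)Q_n(u)$ is bounded and predictable. Hence (5.1), Lemma 5.2 and Proposition 2.1(iii) give

$$\hat\Sigma_1\to_P\int\Phi\operatorname{var}[g]\,Q\,s\,d\Gamma_0=\Sigma_1.$$

The family of weights equal to $\hat\varphi$ for all $\theta$ satisfies (b), and $\tilde\theta\in B_n$ with probability tending to one. Therefore (7.6) gives

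$$U_{n\hat\varphi}(\tilde\theta)=n^{-1/2}\xi_n-\Sigma_1(\tilde\theta-\theta_0)+o_P(n^{-1/2}).$$

Substituting in the definition of $\hat\theta$ yields (7.7), and the conclusion follows as before. ∎

## 8. Gronwall's inequality

We record the classical facts used above; see also [10]. Let $\lambda$ be a finite measure on $(0,\tau]$, identified with its distribution function. For integers $j\ge0$,

$$\int_0^t\lambda(u-)^j\,\lambda(du)\le\frac{\lambda(t)^{j+1}}{j+1}.$$

By iteration, any nonnegative càdlàg function $f$ with $f(t)\le a+L\int_0^tf(u-)\,\lambda(du)$ for all $t\le\tau$ satisfies

$$\|f\|_\infty\le ae^{L\lambda(\tau)}.\tag{8.1}$$

Now consider an equation $f(t)=\int_0^tk(f(u-),u)\,\lambda(du)$, where $k(0,\cdot)$ is bounded and $k$ is $L$-Lipschitz in its first argument. The same estimate bounds the differences of successive Picard iterates by a constant times $(L\lambda(\tau))^j/j!$. A solution therefore exists, and it is unique by (8.1).

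Finally, $\Gamma_0$ is continuous and $e[\ell']$ is bounded. For bounded measurable $r$, the equation $f(t)=r(t)-\int_0^te[\ell']f\,d\Gamma_0$ thus has the unique bounded solution

$$f(t)=(\mathcal Lr)(t)=r(t)-\int_0^t\mathcal P(u,t)\,e[\ell'](u)\,r(u)\,\Gamma_0(du),\tag{8.2}$$

and $\mathcal L$ is bounded for the supremum norm.
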